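\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\toasw}{\overset{a.s.w.}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\tot}{\underset{t\to\infty}\longrightarrow}
\newcommand{\todistrt}{\overset{d}{\underset{t\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

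\begin{document}

\title[Functional CLT via Taylor coefficients]{A short proof of the
functional central limit theorem for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Biggins martingale $W_t(\beta)$ of a supercritical branching
random walk whose mean population size at time $t$ is $m^t$. Gr\"ubel and
Kabluchko showed that the conditional law, given the past, of
$$
D_t(u)=m^{t/2}\left(W_\infty\Big(\frac u{\sqrt t}\Big)
-W_t\Big(\frac u{\sqrt t}\Big)\right)
$$
converges almost surely, along stopping times tending to infinity, to the law
of a Gaussian analytic function with random variance. We give a short,
self-contained proof based on the Taylor coefficients of $D_t$. To leading
order, all of them are weighted sums of the same real i.i.d.\ variables. One
product formula shows that the weights are both small and asymptotically
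orthogonal. The proof needs no tightness criterion and no moment beyond the
second, so it also weakens the hypothesis of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The theorem discussed in this note has its origin in the analysis of
\textsc{Quicksort}. R\'egnier~\cite{regnier} found that the normalized number
of comparisons made by this algorithm is a convergent martingale, and
Neininger~\cite{neininger} showed that its distance from the limit is
asymptotically normal; see also Sulzbach~\cite{sulzbach}. Central limit
theorems for martingale tails had been obtained earlier by
Athreya~\cite{athreya} and Heyde~\cite{heyde} for branching processes, and by
R\"osler, Topchii and Vatutin~\cite{rtv} for weighted branching processes.

Gr\"ubel and Kabluchko~\cite[Theorem~5.1]{gk} proved a functional limit theorem
for the Biggins martingale of a branching random walk (BRW), regarded as an
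analytic function of its parameter. Its value at the origin gives the theorem
of Athreya and Heyde, and its derivative leads to that of Neininger. Their
proof has four ingredients:
\begin{enumerate}
\item[(a)] the uniform convergence of the martingale, quoted from
Uchiyama~\cite{uchiyama} and Biggins~\cite{biggins};
\item[(b)] a uniform $L^p$-bound with $p>2$, derived from Rosenthal's
inequality by induction over ranges of $p$;
\item[(c)] the convergence of the complex finite-dimensional distributions, by
Lyapunov's theorem and a uniform integrability argument, both resting on~(b);
\item[(d)] a tightness criterion of Shirai~\cite{shirai}.
\end{enumerate}
The closest later results are due to Iksanov and Kabluchko~\cite{ik}, for a
fixed real parameter, and to Iksanov, Kolesko and Meiners~\cite{ikm}, for a
fixed complex one. In the Gaussian regime they need only second moments;
\cite{ik} verifies Lindeberg's condition with the help of a theorem of
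Biggins~\cite{biggins98} on the extremal particle. These results are not
functional in the parameter, and we know of no proof of the theorem
of~\cite{gk} other than the original one.

Our proof looks at Taylor coefficients instead of values, and it rests on two
observations. First, the progeny of a particle alive at time $t$ affects each
coefficient, up to an error of order $t^{-1/2}$, only through its limiting
normalized \emph{size}. These sizes are real i.i.d.\ variables whose law does
not depend on $t$. Second, the weights multiplying them obey a product formula.
Summed over the particles, this formula says that the weights belonging to
different coefficients are asymptotically orthogonal. On the diagonal, it says
that each weight is exponentially small. Hence the coefficients are
asymptotically independent and normal, by the usual characteristic function
proof of the one-dimensional central limit theorem. This is exactly how the
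limit function is defined. Thus (b) disappears, (c) becomes a scalar statement,
and (d) is replaced by the summation of a geometric series. The same tools
give~(a) in a few lines, and we include that proof. Discrete and continuous
time are treated together.

Several elements are borrowed. The decomposition into subtrees is classical.
Its formulation on an auxiliary probability space, the limit~\eqref{eq:gram}
and the variance bound~\eqref{eq:varS} are taken from~\cite{gk}. The use of
Cauchy's formula for uniform martingale convergence comes from~\cite{biggins}.
Studying random analytic functions through their coefficients is a familiar
device, see for example~\cite{bcg}, and the limit theorem for weighted sums in
Section~\ref{subsec:coeff} is the one known from H\'ajek and
\v{S}id\'ak~\cite{hs}.

Section~\ref{sec:BRW} fixes the model and the notation, and
Section~\ref{sec:FCLT} states the theorem. The martingale limit is constructed
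in Section~\ref{sec:moment}, and the theorem is proved in
Section~\ref{sec:proof}.

\section{Branching random walk}\label{sec:BRW}

\subsection{The model}
Let $\zeta$ be a point process on $\R$ with finitely many points. The initial
population is a single particle at the origin. In \textit{discrete time}, each
step substitutes for every particle an independent copy of $\zeta$, translated
to the position of that particle. In \textit{continuous time}, this
substitution occurs at the end of independent exponential lifetimes with a
common rate, during which the particles follow independent copies of a L\'evy
process. Accordingly, $t$ ranges over $\N_0$ or $[0,\infty)$. We write
$$
\pi_t=\sum_{j=1}^{N_t}\delta_{z_{j,t}},\qquad z_{1,t}\le\dots\le z_{N_t,t},
$$
for the population at time $t$, and $\cF_t=\sigma\{\pi_s\colon s\le t\}$. The
underlying probability space is $(\Omega,\cF,\P)$. In continuous time, $N_t$
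and the positions $z_{j,t}$ are right-continuous in $t$.

We use the \textit{branching property} at deterministic times $t$ only: given
$\cF_t$, the process $(\pi_{t+s})_{s\ge0}$ is distributed as a superposition of
$N_t$ independent copies of the BRW, started at $z_{1,t},\dots,z_{N_t,t}$.

\subsection{Assumptions and the Biggins martingale}
The following two conditions are in force throughout.

\vspace*{2mm}\noindent
\textsc{Assumption A:} $m:=\E N_1>1$.

\vspace*{2mm}\noindent
\textsc{Assumption B:} For some $\beta_0>0$ and all real $\beta$ with
$|\beta|<\beta_0$,
$$
\E\Big(\sum_{z\in\pi_1}\eee^{\beta z}\Big)^2<\infty .
$$

Both follow from the assumptions of~\cite{gk}, where $\zeta$ is non-empty and
the exponent $2$ is replaced by some $p_0>2$.

The function $\varphi(\beta)=\log\E\sum_{z\in\pi_1}\eee^{\beta z}$ is analytic
near $0$, and it is real and convex for real $\beta$. As usual, the branching
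property gives $\E\sum_{z\in\pi_t}\eee^{\beta z}=\eee^{t\varphi(\beta)}$ and
shows that
$$
W_t(\beta)=\sum_{j=1}^{N_t}Y_{j,t}(\beta),\qquad\text{where}\quad
Y_{j,t}(\beta)=\eee^{\beta z_{j,t}-t\varphi(\beta)},
$$
is a martingale with mean $1$, the \textit{Biggins martingale}. Its summands
satisfy the \textit{product formula}
\begin{equation}\label{eq:product}
Y_{j,t}(\alpha)\,Y_{j,t}(\beta)
=\eee^{t\psi(\alpha,\beta)}\,Y_{j,t}(\alpha+\beta),
\end{equation}
where $\psi(\alpha,\beta)=\varphi(\alpha+\beta)-\varphi(\alpha)-\varphi(\beta)$.
With $\tau=\sqrt{\varphi''(0)}$, Taylor's formula gives
\begin{equation}\label{eq:psi}
\psi(\alpha,\beta)=-\log m+\tau^2\alpha\beta+O(|\alpha|^3+|\beta|^3),
\qquad \alpha,\beta\to0.
\end{equation}
Since $m>1$ and $\psi(\beta,\bar\beta)$ is real, we can fix $\eps>0$ and
$0<r<\beta_0/2$ such that $\varphi$ is analytic on a neighborhood of
$\{|\beta|\le2r\}$ and
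\begin{equation}\label{eq:eps}
\psi(\beta,\bar\beta)\le-\eps\qquad\text{for }|\beta|\le r .
\end{equation}
We put $\delta=r/2$.

\subsubsection*{Notation}
Let $\bA_R$ be the separable Banach space of continuous functions on
$\{u\in\C\colon|u|\le R\}$ that are analytic in the interior, with the supremum
norm $\|\cdot\|_R$. The $k$-th Taylor coefficient of $f$ at $0$ is denoted by
$f[k]$. The symbol $\cL$ stands for a law, and $C$ for a finite constant whose
value may vary.

\section{The conditional functional central limit theorem}\label{sec:FCLT}

\subsection{The limit and the mode of convergence}
Proposition~\ref{prop:moment} below shows that $W_t$ converges a.s.\ in
$\bA_\delta$ to a limit $W_\infty$. Put
$$
N_\infty=W_\infty(0)=\lim_{t\to\infty}m^{-t}N_t,\qquad \sigma^2=\Var N_\infty .
$$
Let $\xi_0,\xi_1,\ldots$ be independent real standard normal variables on an
auxiliary probability space $(\Omega_*,\cF_*,\P_*)$, whose expectations and
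laws are written $\E_*$ and $\cL_*$. The series
$\xi(u)=\sum_{k\ge0}\xi_ku^k/\sqrt{k!}$ a.s.\ defines an entire function,
because $\E_*\sum_k|\xi_k|R^k/\sqrt{k!}<\infty$ for all $R$. For
$\omega\in\Omega$ let
$$
\Xi(u;\omega)=\sigma\sqrt{N_\infty(\omega)}\,\xi(\tau u).
$$
Following~\cite{gk}, random probability measures $Q_n$ are said to converge to
$Q$ in the \textit{almost sure weak} (a.s.w.)\ sense if
$Q_n(\omega)\to Q(\omega)$ weakly for $\P$-almost every $\omega$.

\subsection{Statement of the theorem}
Fix $R>0$. For $t\ge(R/\delta)^2$ define $D_t\in\bA_R$ by
$$
D_t(u)=m^{t/2}\left(W_\infty\Big(\frac u{\sqrt t}\Big)
-W_t\Big(\frac u{\sqrt t}\Big)\right),
$$
and let $D_t=0$ for smaller $t$.

\begin{theorem}\label{thm:main}
Consider a BRW in discrete or continuous time that satisfies Assumptions A
and~B. Let $T_1,T_2,\ldots$ be finite stopping times of $(\cF_t)$ with
$T_n\to\infty$ a.s. Then, as random probability measures on $\bA_R$,
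$$
\cL\big(D_{T_n}\,\big|\,\cF_{T_n}\big)\toasw
\big\{\omega\mapsto\cL_*\big(\Xi(\,\cdot\,;\omega)\big)\big\}.
$$
\end{theorem}

The convention for small $t$ is immaterial. Indeed, for every $c$ the events
$\{T_n<c\}$ belong to $\cF_{T_n}$, and a.s.\ only finitely many of them occur.
Integrating a bounded continuous test function over $\omega$ gives the
unconditional version, which contains \cite[Theorem~3.1]{gk}.

\begin{corollary}
$D_{T_n}$ converges in distribution on $\bA_R$ to
$u\mapsto\sigma\sqrt{N_\infty}\,\xi(\tau u)$, with $\xi$ independent of
$N_\infty$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~5.1]{gk}. In addition, it needs
only second moments, allows extinction, and does not require the $T_n$ to
increase. The cases $\sigma=0$ and $\tau=0$ are included.
\end{remark}

\section{A second moment estimate for the Biggins martingale}\label{sec:moment}

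We shall twice use Cauchy's estimate in mean square: for a random element $f$
of $\bA_s$,
\begin{equation}\label{eq:cauchy}
\E|f[k]|^2\le s^{-2k}\sup_{|u|=s}\E|f(u)|^2,\qquad k\in\N_0 .
\end{equation}
This follows from Jensen's inequality and Fubini's theorem, since $s^kf[k]$ is
the average of $f(s\eee^{i\theta})\eee^{-ik\theta}$ over $\theta\in[0,2\pi]$.

The next result is a special case of those in~\cite{biggins,uchiyama}.

\begin{proposition}\label{prop:moment}
There is a random element $W_\infty$ of $\bA_\delta$ such that
$\|W_t-W_\infty\|_\delta\to0$ a.s.\ as $t\to\infty$. It has real Taylor
coefficients, $\E\|W_\infty\|_\delta^2<\infty$, and $\E W_\infty(\beta)=1$ for
$|\beta|\le\delta$.
\end{proposition}

\begin{proof}
Let $|\beta|\le r$. We have
$|W_1(\beta)|\le C\sum_{z\in\pi_1}(\eee^{rz}+\eee^{-rz})$, so that
$\E|W_1(\beta)-1|^2\le C$ by Assumption~B. Given $\cF_n$, the increment
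$W_{n+1}(\beta)-W_n(\beta)$ is distributed as a sum of independent copies of
$W_1(\beta)-1$ with weights $Y_{j,n}(\beta)$. By \eqref{eq:product}
and~\eqref{eq:eps},
$$
\E|W_{n+1}(\beta)-W_n(\beta)|^2\le C\,\E\sum_j|Y_{j,n}(\beta)|^2
=C\eee^{n\psi(\beta,\bar\beta)}\,\E W_n(\beta+\bar\beta)\le C\eee^{-\eps n}.
$$
Martingale increments are orthogonal, and $\E|W_t(\beta)|^2$ is non-decreasing
in $t$. Hence $\E|W_t(\beta)|^2\le C$ for all $t$ and all $|\beta|\le r$.

By Cauchy's formula and~\eqref{eq:cauchy}, each coefficient $W_t[k]$ is a real
right-continuous martingale with $\E W_t[k]^2\le Cr^{-2k}$. By Doob's
convergence theorem and $L^2$-inequality, it has an a.s.\ limit $V_k$, and
$\E\sup_tW_t[k]^2\le4Cr^{-2k}$. Since $\delta=r/2$, Minkowski's inequality
yields
$$
M:=\sum_{k\ge0}\delta^k\sup_t|W_t[k]|\in L^2 .
$$
Put $W_\infty(\beta)=\sum_kV_k\beta^k$. On $\{M<\infty\}$, dominated
convergence for series gives
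$$
\|W_t-W_\infty\|_\delta\le\sum_{k\ge0}\delta^k\,|W_t[k]-V_k|\tot0
\qquad\text{a.s.}
$$
The moment assertions follow from $\|W_t\|_\delta\le M$ and $\E W_t(\beta)=1$.
\end{proof}

\section{Proof of the functional central limit theorem}\label{sec:proof}

\subsection{The conditional distribution}
On $\Omega_*$, take independent copies $X_1,X_2,\ldots$ of $W_\infty-1$. For
$\omega\in\Omega$ define the probability measure
$$
\kappa_t(\omega)=\cL_*\Big(W_t(\,\cdot\,;\omega)
+\sum_{j=1}^{N_t(\omega)}Y_{j,t}(\,\cdot\,;\omega)\,X_j\Big)
$$
on $\bA_\delta$. It is a measurable function of $(t,\pi_t(\omega))$.

\begin{lemma}\label{lem:cond}
For every finite stopping time $T$, we have $\cL(W_\infty\,|\,\cF_T)=\kappa_T$.
\end{lemma}

\begin{proof}
Let $F\colon\bA_\delta\to\R$ be bounded and continuous. Given $\cF_t$, the
function $W_{t+n}$ is distributed as $\sum_jY_{j,t}W_n^{(j)}$, with independent
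copies $W^{(j)}_n$ of $W_n$. Letting $n\to\infty$, we see that
$\Gamma_t:=\int F\,\dd\kappa_t$ is a version of $\E[F(W_\infty)\,|\,\cF_t]$.
In continuous time, $\Gamma_t$ is right-continuous by bounded convergence,
because $N_t$ and the $z_{j,t}$ are. The optional sampling theorem for closed
right-continuous martingales \cite[Section~1.3]{ks} gives
$\Gamma_T=\E[F(W_\infty)\,|\,\cF_T]$.
\end{proof}

Since $T$ and $W_T$ are $\cF_T$-measurable, the lemma shows that, on the event
$\{T\ge(R/\delta)^2\}$, the conditional law of $D_T$ given $\cF_T$ is obtained
by setting $t=T(\omega)$ in $\cL_*(S_t)$, where
\begin{equation}\label{eq:S}
S_t(u)=\sum_{j=1}^{N_t}a_{j,t}(u)\,X_j\Big(\frac u{\sqrt t}\Big),
\qquad
a_{j,t}(u)=m^{t/2}\,Y_{j,t}\Big(\frac u{\sqrt t}\Big).
\end{equation}
The stopping times play no further role. From now on, fix an $\omega$ for which
$\|W_t-W_\infty\|_\delta\to0$. It suffices to prove that, under $\P_*$,
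\begin{equation}\label{eq:goal}
S_t\todistrt\Xi\qquad\text{on }\bA_R .
\end{equation}
The quantities $N_t$, $N_\infty$ and $a_{j,t}$ are now non-random. Constants
may depend on $\omega$ and $R$, and all estimates are meant for sufficiently
large $t$.

\subsection{The weights}

\begin{lemma}\label{lem:weights}
Locally uniformly in $(u,v)\in\C^2$,
\begin{equation}\label{eq:gram}
G_t(u,v):=\sum_ja_{j,t}(u)\,a_{j,t}(v)\tot N_\infty\,\eee^{\tau^2uv}.
\end{equation}
Moreover, the coefficients $a_{j,t}[k]$ are real, and for all $k,l\in\N_0$,
\begin{equation}\label{eq:orth}
\sum_ja_{j,t}[k]\,a_{j,t}[l]\tot
\begin{cases}N_\infty\tau^{2k}/k!,&k=l,\\0,&k\ne l,\end{cases}
\qquad\quad
\max_j|a_{j,t}[k]|\le Cm^{-t/4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_t(u,v)=m^t\exp\{t\psi(u/\sqrt t,v/\sqrt t)\}$. By~\eqref{eq:psi},
$\rho_t(u,v)\to\eee^{\tau^2uv}$ locally uniformly. The product
formula~\eqref{eq:product} reads
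\begin{equation}\label{eq:product2}
a_{j,t}(u)\,a_{j,t}(v)=m^{-t/2}\rho_t(u,v)\,a_{j,t}(u+v).
\end{equation}
Summing over $j$ gives $G_t(u,v)=\rho_t(u,v)\,W_t((u+v)/\sqrt t)$. This
proves~\eqref{eq:gram}, because $W_t\to W_\infty$ uniformly and $W_\infty$ is
continuous at $0$. By Cauchy's formula, the coefficients of $u^kv^l$
in~\eqref{eq:gram} converge as well, which is the first part
of~\eqref{eq:orth}.

Since $\overline{a_{j,t}(u)}=a_{j,t}(\bar u)$, the coefficients are real and
$G_t(u,\bar u)=\sum_j|a_{j,t}(u)|^2$. In particular,
$|a_{j,t}(2u)|^2\le G_t(2u,2\bar u)\le C$ for $|u|\le1$ and all $j$. Now take
$v=u$ in~\eqref{eq:product2} to get $|a_{j,t}(u)|^2\le Cm^{-t/2}$ for
$|u|\le1$. Cauchy's estimate gives the second part of~\eqref{eq:orth}.
\end{proof}

\subsection{Convergence of the Taylor coefficients}\label{subsec:coeff}
We claim that, for every $K\in\N_0$,
\begin{equation}\label{eq:coeff}
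(S_t[0],\dots,S_t[K])\todistrt(\Xi[0],\dots,\Xi[K]).
\end{equation}
Multiplying the power series in~\eqref{eq:S} gives
\begin{equation}\label{eq:split}
S_t[k]=\sum_ja_{j,t}[k]\,X_j[0]
+\sum_{l=1}^kt^{-l/2}\sum_ja_{j,t}[k-l]\,X_j[l].
\end{equation}
By Proposition~\ref{prop:moment}, for each $l$ the variables
$X_1[l],X_2[l],\ldots$ are real, i.i.d., centered and square integrable. By
\eqref{eq:orth}, each inner sum in the last term of~\eqref{eq:split} therefore
has bounded second moment. That term is thus $O(t^{-1/2})$ in $L^2(\P_*)$, and
by Slutsky's lemma we may discard it.

Fix $\theta_0,\dots,\theta_K\in\R$ and put
$b_{j,t}=\sum_{k\le K}\theta_ka_{j,t}[k]$. By~\eqref{eq:orth},
$$
\max_j|b_{j,t}|\tot0,\qquad
\sum_jb_{j,t}^2\tot s^2:=N_\infty\sum_{k\le K}\theta_k^2\,\frac{\tau^{2k}}{k!}.
$$
The variable $X_1[0]$ has mean $0$ and variance $\sigma^2$, so its
characteristic function satisfies $\chi(x)=\exp\{-\sigma^2x^2/2+o(x^2)\}$ as
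$x\to0$. Hence
$$
\E_*\exp\Big\{i\sum_jb_{j,t}X_j[0]\Big\}=\prod_j\chi(b_{j,t})
\tot\eee^{-\sigma^2s^2/2}.
$$
Since $\Xi[k]=\sigma\sqrt{N_\infty}\,\tau^k\xi_k/\sqrt{k!}$, the limit equals
$\E_*\exp\{i\sum_{k\le K}\theta_k\Xi[k]\}$. L\'evy's continuity theorem
yields~\eqref{eq:coeff}.

\subsection{Truncation}
The summands in~\eqref{eq:S} are independent and centered. Hence, for $|u|=2R$,
Proposition~\ref{prop:moment} and~\eqref{eq:gram} give
\begin{equation}\label{eq:varS}
\E_*|S_t(u)|^2\le G_t(u,\bar u)\,\E_*\|X_1\|_\delta^2\le C .
\end{equation}
By~\eqref{eq:cauchy}, $\E_*|S_t[k]|\le C(2R)^{-k}$, with $C$ independent of $k$
and of large $t$. The explicit formula for $\Xi[k]$ shows that it satisfies a
bound of the same form. Writing $P_Kf(u)=\sum_{k\le K}f[k]u^k$ and summing the
geometric series, we obtain
$$
\E_*\|S_t-P_KS_t\|_R+\E_*\|\Xi-P_K\Xi\|_R\le C\,2^{-K}.
$$
Let $F\colon\bA_R\to\R$ be bounded and $1$-Lipschitz. By~\eqref{eq:coeff},
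$\E_*F(P_KS_t)\to\E_*F(P_K\Xi)$ for each $K$, and therefore
$$
\limsup_{t\to\infty}\big|\E_*F(S_t)-\E_*F(\Xi)\big|\le C\,2^{-K}.
$$
Let $K\to\infty$. Bounded Lipschitz functions determine weak convergence, so
\eqref{eq:goal} holds and Theorem~\ref{thm:main} is proved. \hfill$\Box$

\end{document}
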